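\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\ob}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Coisotropic subvarieties of ample hypersurfaces\\
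and O'Grady sixfolds of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abugaliev proved that the characteristic foliation on a smooth ample hypersurface
of an irreducible holomorphic symplectic manifold has a dense generic leaf. He
conjectured that such a hypersurface has no proper coisotropic subvarieties. We show
that the closure of every leaf has odd dimension, which proves the conjecture in even
codimension, and that the conjecture fails in odd codimension. The counterexample comes
from a description of the general O'Grady sixfold with a polarization of square two.
This sixfold maps birationally to a variety of degree $480$ in $\pr^{15}$. It has an
involution whose fixed locus is a free quotient of a second order theta divisor in the
abelian fourfold attached to the lattice $E_8$.
\end{abstract}

\section{Introduction}
We work over $\C$. Let $X$ be a projective irreducible holomorphic symplectic (IHS)
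manifold of dimension $2n$, with symplectic form $\sigma$ and
Beauville--Bogomolov--Fujiki form $q$.

\begin{dfn}
The {\bf characteristic foliation} of a smooth hypersurface $Y\subset X$ is the line
bundle $F=T_Y^{\perp}\subset T_Y$. A subvariety $Z\subset Y$ is {\bf invariant} if
$F\subset T_Z$ along its smooth locus. A subvariety $Z\subset X$ is {\bf coisotropic} if
$T_Z^\perp\subset T_Z$ along its smooth locus, and {\bf Lagrangian} if moreover
$\dim Z=n$.
\end{dfn}

The generic leaf of $F$ was studied by Hwang and Viehweg \cite{HV}, Amerik and Campana
\cite{AC}, and Amerik and Guseva \cite{AG}; see the survey \cite{AH}. Campana predicted
that its Zariski closure is governed by the sign of $q(Y)$. For $q(Y)<0$ the leaves are
rational curves. For $q(Y)=0$ the problem was reduced in \cite{Ab1,Ab} to the existence
of a Lagrangian fibration, for which see \cite{EM}. The positive case is the following.

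\begin{thm}[Abugaliev \cite{Ab}]\label{tab}
If $Y$ is smooth and $q(Y)>0$, then $Y$ is nef and big, and a generic leaf of $F$ is
Zariski dense in $Y$.
\end{thm}

This leaves the question of the special leaves. A coisotropic subvariety of $X$ lying in
$Y$ is invariant. For ample $Y$, Abugaliev proves his theorem by excluding those of
codimension two in $X$, and he proposes the following generalization.

\begin{conj}[{\cite[end of Section 5]{Ab}}]\label{conj}
A smooth ample hypersurface $Y\subset X$ contains no coisotropic subvariety of $X$ other
than $Y$.
\end{conj}

The answer depends on the parity of the codimension in $X$.

\medskip
\textbf{Case of even codimension.} Here the conjecture holds, because of a restriction
which applies to all leaves.

\begin{thm}\label{todd}
Let $Y\subset X$ be a smooth nef and big hypersurface and $Z\subset Y$ an invariant
subvariety of even dimension $d$. Then $Y^d\cdot Z=0$. In particular, if $Y$ is ample,
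the Zariski closure of every leaf has odd dimension, and $Y$ contains no coisotropic
subvariety of even codimension in $X$.
\end{thm}

Applied to divisors of $Y$, this recovers the density statement of Theorem \ref{tab}.
The mechanism is the one found by Deroin and Guillot \cite{DG}, who showed that a regular
foliation of general type on a manifold of even dimension has no foliated projective
structure. We give a short cohomological proof which allows $Z$ to be singular.

\medskip
\textbf{Case of odd codimension.} Here the conjecture is false, and it fails on a locally
complete family of polarized manifolds. By an {\bf O'Grady sixfold of degree two} we mean
a pair $(X,L)$, where $X$ is of type OG6, that is, a deformation of the sixfold of
\cite{OG}, and $L$ is ample with $q(L)=2$. These pairs form an irreducible moduli space
of dimension five.

\begin{thm}\label{tcounter}
On a general O'Grady sixfold of degree two there is a smooth hypersurface $Y\in|L|$ which
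contains a smooth Lagrangian threefold $\Lambda$. This threefold is the Zariski closure
of a leaf of the characteristic foliation of $Y$.
\end{thm}

Most of the paper is devoted to the geometry behind this example. O'Grady \cite{OG2}
introduced theta groups for manifolds of type OG6 with the aim of describing their
projective models. In the lowest degree we obtain the following.

\begin{thm}\label{tmodel}
Let $(X,L)$ be a general O'Grady sixfold of degree two. Then $|L|$ has no base points and
maps $X$ birationally onto a variety of degree $480$ in $\pr^{15}$. In suitable
coordinates this variety lies on the six quadrics \eqref{eqQ}, which do not depend on $X$.
\end{thm}

The lattice $E_8$ is a $\Z[i]$-module, and $A=(E_8\otimes\mathbb R)/E_8$ is an abelian
fourfold with a principal polarization $\theta$. It was discovered by Varley \cite{Va};
see also \cite{Be}. The group $\mu_4=\langle i\rangle$ acts on it by scalars.

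\begin{thm}\label{tfix}
A general O'Grady sixfold $(X,L)$ of degree two has an antisymplectic involution whose
fixed locus $\Lambda$ has the following properties.
\begin{enumerate}
\item $\Lambda\cong\Theta/\mu_4$, where $\Theta\subset A$ is a smooth divisor of class
$2\theta$ on which $\mu_4$ acts freely. Moreover $K_\Lambda\equiv L|_\Lambda$ and
$K_\Lambda^3=96$.
\item As a scheme, $\Lambda$ is the zero locus of six sections of $L$. They define a
surjective morphism from the blow-up of $X$ along $\Lambda$ to a smooth quadric in $\pr^5$.
\end{enumerate}
\end{thm}

The differentials of the six sections along $\Lambda$ are the restrictions to $\Theta$ of
the constant $2$-forms of $A$. A nondegenerate $2$-form vanishes on no hyperplane, and
this is why $Y$ can be smooth along $\Lambda$.

To prove the last two theorems we specialize $X$ to a moduli space of sheaves with a
Lagrangian fibration. The idea of studying fixed loci by such a degeneration is due to
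Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS}, for manifolds of type $K3^{[n]}$. A map
to a four-dimensional quadric similar to ours occurs in van Geemen's work on abelian
fourfolds of Weil type \cite{vG}.

Sections \ref{sog} and \ref{sheis} are preparatory. Section \ref{seven} proves Theorem
\ref{todd} and is independent of the rest. The moduli space of sheaves is studied in
Section \ref{ssheaves} and deformed in Section \ref{smodel}. We determine the fixed locus
in Section \ref{sfix} and construct the hypersurface in Section \ref{sodd}. We do not know
whether Conjecture \ref{conj} also fails in dimension greater than six.

\section{Manifolds of type OG6}\label{sog}
We collect the known facts that we use.

\begin{thm}\label{facts}
Let $X$ be of type OG6.
\begin{enumerate}
\item The lattice $\h^2(X,\Z)$ is the sum of three hyperbolic planes and
$\langle-2\rangle^2$, and $\int\alpha^6=60\,q(\alpha)^3$ \cite{Ra}.
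\item Every isometry of $\h^2(X,\Z)$ preserving the orientation of the positive
three-planes is a monodromy operator \cite{MR}.
\item The automorphisms acting trivially on $\h^2(X,\Z)$ form a group
$G\cong(\Z/2)^8$ \cite{MW}, which acts fibrewise on the local deformations of $X$ \cite{HT}.
\item $\chi(L)=4\binom{q(L)/2+3}{3}$ \cite{RO}. If $q^\vee\in\Sym^2\h^2$ is the dual form,
then $c_2(X)=2q^\vee$. Also $\int c_2\alpha^4=288\,q(\alpha)^2$ and
$\int c_4\alpha^2=480\,q(\alpha)$ \cite{BS}.
\item The odd Betti numbers vanish, and
$\h^4(X,\C)=\Sym^2\h^2\oplus\bigwedge^2\h^2\oplus\,\C^{135}$ as a module over the part
$\mathfrak{so}(\h^2)$ of the Looijenga--Lunts--Verbitsky algebra \cite{GKLR}.
\end{enumerate}
\end{thm}

A class $L$ of square two has divisibility one. By Eichler's criterion and (2), such
classes form one monodromy orbit, so the moduli space in degree two is irreducible by the
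Torelli theorem \cite{Ma}. The same theorem shows that for ample $L$ the isometry
\begin{equation}\label{eqrefl}
\alpha\longmapsto-\alpha+q(\alpha,L)L
\end{equation}
is induced by an automorphism, unique up to $G$. For a bundle $\mathcal E$ equivariant
under an involution, $\Lef(\mathcal E)$ denotes the alternating sum of the traces on its
cohomology.

\begin{lem}\label{llef}
Let $q(L)=2$. Let $\iota$ be an involution of $X$ inducing \eqref{eqrefl}, with fixed locus
$\Lambda$, and suppose that $\iota$ lifts to $L$ so as to act trivially on $L|_\Lambda$.
\begin{enumerate}
\item $\Lambda$ is smooth and Lagrangian. In its rational cohomology the classes of
$L^\perp$ vanish and $c_1(\Lambda)^2-2c_2(\Lambda)=-L^2$.
\item $\Lef(L)=\frac1{24}L^3\cdot\Lambda$ and
$\Lef(\Omega_X\otimes L)=\Lef(\Omega_X)+\frac18K_\Lambda\cdot L^2$.
\item $\Lef(\Omega_X)\in\{0,8\}$ and $\chi(\Omega_X\otimes L)=-80$.
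\end{enumerate}
\end{lem}
\begin{proof}
(1) The involution is $-1$ on $L^\perp$, which contains $\sigma$. This gives the first two
assertions. Hence $c_2(X)=2q^\vee$ restricts to $L^2$. On the other hand
$T_X|_\Lambda=T_\Lambda\oplus\Omega_\Lambda$.

(2) Let $x_j$ be the Chern roots of $T_\Lambda$. The holomorphic Lefschetz formula
integrates the equivariant Chern character against
$$\prod_j\frac{x_j}{(1-e^{-x_j})(1+e^{x_j})}=\prod_j\frac{x_j}{2\sinh x_j}
=\frac18\Big(1+\frac{L^2}6\Big).$$
The equivariant Chern character of $L$ is $e^L$. That of $\Omega_X$ is
$\mathrm{ch}\,\Omega_\Lambda-\mathrm{ch}\,T_\Lambda$, which is $2K_\Lambda$ plus a class of
top degree. Both formulas follow.

(3) The traces of $\iota$ on $\h^{1,1}$ and on $\h^{1,5}=\bar\sigma^2\h^{1,1}$ are $-4$. By
Schur's lemma, $\iota$ acts on the summand $\bigwedge^2\h^2$ of $\h^4$ as
$\pm\bigwedge^2\iota^*$. So its trace on
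$\h^{1,3}=\bar\sigma\cdot\h^{1,1}\oplus\,\bar\sigma\wedge\h^{1,1}$ is $4\pm4$, and
$\Lef(\Omega_X)=4\mp4$. The same description gives $\chi(\Omega_X)=-24$. By Riemann--Roch,
\begin{align*}
\chi(\Omega_X\otimes L)&=\chi(\Omega_X)+6\big(\chi(L)-\chi(\ob_X)\big)
-\tfrac1{24}c_2L^4-\tfrac1{12}c_4L^2\\
&=-24+72-48-80=-80.\qedhere
\end{align*}
\end{proof}

We shall detect base points by counting degrees.

\begin{lem}\label{lbase}
Let $N$ be a line bundle on a smooth projective variety $M$ of dimension $d$, and let
$\psi$ be the rational map given by a nonzero space of its sections. Assume that $N$ is
ample on the base locus. Then $N^d\ge\deg\psi_*[M]$, and equality holds only if the base
locus is empty.
\end{lem}
\begin{proof}
On the normalized blow-up of the base ideal write $N=N'+R$, where $N'=\psi^*\ob(1)$ and $R$
is effective. Then $N^d-N'^d=\sum_jR\cdot N^jN'^{\,d-1-j}$. On $R$ the classes $N$ and $N'$
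are nef and $N+N'$ is ample. So the sum is positive unless $R=0$.
\end{proof}

\section{The Heisenberg group and Varley's fourfold}\label{sheis}
Let $U=\C^4$, $V=U^*$, and let $\pr^3$ be the space of lines in $U$. Let
$\hat H\subset\mathrm{GL}(U)$ be the Heisenberg group of order $32$, generated by the
Kronecker products of the matrices $1$,
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Put
$H=\hat H/\pm1\cong(\Z/2)^4$.

We view $U\otimes U$ as the space of $4\times4$ matrices $z$ and denote the transposition
by $\tau$. This space is irreducible under $\hat H\times\hat H$. Under the diagonal action
of $H$ it has a basis of sixteen eigenvectors $B$ with distinct characters. They are
invertible matrices; ten are symmetric and six are skew. Let $z_B$ be the corresponding
coordinates. The $2\times2$ minors of $z$ span $\bigwedge^2V\otimes\bigwedge^2V$. The
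$H$-invariant part of this space has the basis
\begin{equation}\label{eqQ}
Q_\omega(z)=\sum\omega_{ik}\,\omega_{jl}\,z_{ij}\,z_{kl},
\end{equation}
where $\omega$ runs over the six eigenvectors in $\bigwedge^2V$. Being $H$-invariant, each
$Q_\omega$ is a linear combination of the squares $z_B^2$.

Let $S_0\subset\pr^{15}$ be the Segre variety of matrices of rank one, of degree $20$. Let
$r_B$ be the reflection changing the sign of $z_B$, and put $S_B=r_B(S_0)$. If we write
$z=\bar zB$ with $\bar z\in\End U$, then $H$ acts on $\bar z$ by conjugation up to a sign,
and
\begin{equation}\label{eqr}
r_B(\bar z)=\bar z-\tfrac12\tr\bar z.
\end{equation}
Thus $S_0\cap S_B$ is the flag variety of traceless $\bar z$ of rank one. The $S_B$ are
pairwise distinct: $r_Br_{B'}$ has trace $12$, while a linear involution preserving $S_0$
has trace $0,\pm4,\pm8$ or $\pm16$.

The fixed locus of $\tau$ on $S_0$ is the Veronese threefold $R_0$, of degree $8$, in the
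space $\pr^9$ of symmetric matrices. Since $r_B$ commutes with $\tau$, the fixed locus on
$S_B$ is $R_B=r_B(R_0)$. For skew $B$ we have $R_B=R_0$.

\begin{dfn}
Let $T\subset\pr^9$ be the scheme of symmetric matrices on which all $Q_\omega$ vanish.
\end{dfn}

The variety $R_0$ is parametrized by ten smooth quadrics $z_B=q_B(x)$, $x\in\pr^3$.
Classically \cite[Section 10.3]{Do}, the map $x\mapsto(q_B(x)^2)$ identifies $\pr^3/H$ with
the Igusa quartic hypersurface in a linear space $\Pi\cong\pr^4$. The kernel of
$\Sym^2\bigwedge^2V\to\Sym^2\Sym^2V$ is a line, so on $\pr^9$ the $Q_\omega$ span all five
linear relations among the $q_B^2$. Hence
$$T=\{z\in\pr^9:(z_B^2)\in\Pi\}.$$
This is a complete intersection of five quadrics, so $\deg T=32$ and $K_T=0$. It is a cover
of $\Pi$ with group $\Sigma=\{\pm1\}^{10}/\pm1$, branched along ten hyperplanes. Any three
of them are independent, since a relation $q_3^2=(aq_1+bq_2)(aq_1-bq_2)$ contradicts unique
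factorization. Therefore $T$ is irreducible and normal, and its singular locus has dimension
at most one.

The preimage of the Igusa quartic is a reduced divisor in $|\ob_T(8)|$. It consists of the
$32$ Veronese threefolds $s(R_0)$, $s\in\Sigma/H$. A nontrivial element of $H$ has trace
$\pm2$ on $\Sym^2U$, so it changes an even number of signs. We can therefore call $s(R_0)$
{\bf even} or {\bf odd} according to the number of signs changed by $s$. Thus $R_0$ is even
and $R_B$ is odd for symmetric $B$.

We now relate $T$ to the fourfold $A$. Its principal polarization is indecomposable, and its
group of polarized automorphisms $\Aut(A)$ is the reflection group $G_{31}$ of order $46080$
\cite{Be,LT}. We use the following standard properties of this group. One can identify
$T_0A$ with $U$ so that $\mu_4\hat H$ is a normal subgroup of $\Aut(A)$, with quotient
$\mathrm{Sp}_4(\mathbb F_2)$. This quotient is transitive on the nontrivial characters of $H$
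and on the ten quadrics $q_B$. The fixed points of $i$ form a group $A_i\cong(\Z/2)^4$, and
$\Aut(A)$ is transitive on $A_i\setminus0$. In particular the normal $2$-subgroup
$\mu_4\hat H$ fixes $A_i$ pointwise.

Let $\cN$ be the square of a symmetric line bundle of class $\theta$. Let $\tilde A$ be the
blow-up of $A$ at $A_i$, with exceptional divisor $E$.

\begin{prop}\label{pT}
There is an $H$-equivariant birational morphism $\rho:\tilde A/\mu_4\to T$ under which
$\ob_T(1)$ pulls back to $\cN(-2E)$. It is an isomorphism over the smooth locus of $T$, and
it maps the sixteen components of $E$ isomorphically onto the odd Veronese threefolds.
\end{prop}
\begin{proof}
Let $\Aut(A)$ act on $\cN$, trivially on the fibre at $0$. Then $i$ acts trivially on the
fibres at all points of $A_i$ \cite[Proposition 1]{Be}. By the Lefschetz formula its trace on
$\h^0(\cN)$ is $16/(1-i)^4=-4$. All sections of $\cN$ are even, so the eigenspaces
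$\h^0(\cN)^+$ and $\h^0(\cN)^-$ of $i$ have dimensions $6$ and $10$.

The system $|\cN|$ embeds $A/\pm1$ \cite[Section 4.8]{BL}. Hence the quadratic term at $0$
gives an isomorphism $\h^0(\cN)^-\cong\Sym^2V$. Let $z_B$ be the section with leading term
$q_B$.

Since $6<15$, no nontrivial character of $H$ occurs in $\h^0(\cN)^+$. This space generates
$\cN$ at the points of $A_i$, so $\mu_4\hat H$ acts trivially on the fibres there.
Consequently the lifts to $\cN$ of the translations by $A_i$ commute with $\mu_4\hat H$. Up
to scalars, they act on the $z_B$ by changes of signs. In particular the $z_B$ generate
$\cN(-2E)$ along $E$.

It also follows that the linear system spanned by the $z_B^2$ descends along the isogeny
$1-i:A\to A$, whose kernel is $A_i$. The descended system has class $2\theta$ and is stable
under $\Aut(A)$. As $\Aut(A)$ fixes no nonzero point of $\Pic^0A\cong A$, its line bundle is
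$\cN$. The ten descended sections are eigenvectors of $i$ and vanish to order four at $0$.
So they lie in the hyperplane of $\h^0(\cN)^+$ of sections vanishing at $0$, which has
dimension five. Their leading terms $q_B^2$ already span a space of dimension five. Hence the
$z_B^2$ satisfy the same relations as the $q_B^2$, and we obtain a rational map
$\tilde A/\mu_4\dashrightarrow T$.

Its image contains $R_0$. If it were equal to $R_0$, there would be a divisor $D$ on $A$ with
$h^0(D)\ge4$ and $\theta-D$ nef. A nef class on an abelian variety is represented by an
effective divisor, so this contradicts $h^0(\theta)=1$. Thus the map is dominant. Now
$$(\cN-2E)^4=384-256=4\deg T,$$
so by Lemma \ref{lbase} it is a birational morphism. The ramification divisor of
$\tilde A\to\tilde A/\mu_4$ is $3E=K_{\tilde A}$. Hence the morphism is crepant, and so it
is an isomorphism over the smooth locus.

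The images of the components of $E$ are sixteen distinct Veronese threefolds. They form the
orbit of $R_0$ under a subgroup of index two in $\Sigma$. This subgroup is normalized by a
group permuting the ten coordinates transitively, so it is the group of even sign changes.
It remains to compose our morphism with the change of one sign.
\end{proof}

\section{The case of even codimension}\label{seven}
\begin{proof}[Proof of Theorem \ref{todd}]
The form $\sigma$ identifies $F^*$ with $K=K_Y=\ob_Y(Y)$. Let $\mathcal C$ be the conormal
bundle of the foliation. Contraction with $F$ gives exact sequences
$$0\to\mathcal C\to\Omega_Y\to K\to0,\qquad
0\to{\textstyle\bigwedge^2}\mathcal C\to\Omega^2_Y\to\mathcal C\otimes K\to0.$$
Let $y=c_1(K)\in\h^1(\Omega_Y)$ and let $\eta\in\h^1(K)$ be its image. We claim that $y^2$
comes from a class $b\in\h^2(\bigwedge^2\mathcal C)$.

The contraction of $y^2$, viewed in $\h^2(\Omega_Y\otimes K)$, is a multiple of $y\cup\eta$.
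Up to a constant, cup product with $y$ is the connecting map of the jet sequence
$$0\to\Omega_Y\otimes K\to J^1K\to K\to0.$$
Taking the $1$-jet of a section splits this sequence as a sequence of sheaves of vector
spaces, so $y\cup\eta=0$. By Kawamata--Viehweg vanishing $\h^1(K^2)=0$, so
$\h^2(\mathcal C\otimes K)$ injects into $\h^2(\Omega_Y\otimes K)$. This proves the claim.

Let $w:\tilde Z\to Z$ be a resolution. The class $w^*y^d$ is the image of $w^*b^{d/2}$ under
the map induced by $w^*\bigwedge^d\mathcal C\to\Omega^d_{\tilde Z}$. This map of bundles is
zero, since $F$ is tangent to $Z$ at a general point. Hence $Y^d\cdot Z=0$. The last
assertions follow because closures of leaves and coisotropic subvarieties are invariant.
\end{proof}

\section{A moduli space of sheaves}\label{ssheaves}
Let $J$ be a very general principally polarized abelian surface, with symmetric theta divisor
$\vartheta$. We identify $J$ with $\Pic^0J$ and write $\alpha_b$ for the line bundle given by
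$b\in J$. Consider the moduli space of semistable sheaves with Mukai vector
$(0,2\vartheta,0)$, and the fibre of its Albanese map which contains the sheaves
$\ob_C(\vartheta)$, $C\in|2\vartheta|$. This fibre has a symplectic resolution $X_0$ of type
OG6, which is an isomorphism over the stable locus. The Picard number of $X_0$ is three, and
its transcendental Hodge structure is that of $J$ \cite{OG,PR}. Let $e$ be the class of the
exceptional divisor. The support defines a Lagrangian fibration
$$p:X_0\to|2\vartheta|=\pr^3,\qquad f_1=p^*\ob(1).$$
We identify $\h^0(f_1)$ with $V$ and $J[2]$ with $H$. An element $(a,b)\in H\times H$ acts on
$X_0$ by translation by $a$ and tensor product with $\alpha_b$.

The shifted Fourier--Mukai transform \cite{Mu,Yo} preserves the open set of sheaves
$\mathcal E$ such that $\h^0(\mathcal E\otimes\alpha_b)=0$ for some $b$. It induces a
birational map $\Phi$ of $X_0$ with the following properties. It exchanges the two factors of
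$H\times H$ and fixes $e$. Its square is induced by $-1_J$ and acts trivially on
$|2\vartheta|$. It is antisymplectic, because the shifted transform is $-1$ on the primitive
part of $\h^2(J)$. The map $p\circ\Phi$ sends $\mathcal E$ to the determinantal curve
$\{b:\h^0(\mathcal E\otimes\alpha_b)\ne0\}$.

Put $f_2=\Phi^*f_1$ and $L=f_1+f_2$. We identify $\h^0(f_2)$ with $V$ by means of $\Phi^*$.
The system $|f_2|$ has no fixed component, and $e$ is orthogonal to $f_1$ and $f_2$.

\begin{lem}\label{lfibre}
Let $Z$ be the fibre of $p$ over a general curve $C$, and let $M=f_2|_Z$. Then $M^3=24$ and
$\h^0(f_2)\cong\h^0(Z,M)$. The base scheme of $|M|$ consists of the sixteen reduced points
$\ob_C(\vartheta)\otimes\alpha_b$, $b\in H$.
\end{lem}
\begin{proof}
The curve $C$ is an \'etale double cover of the plane quartic $\Gamma=C/\pm1$, given by a
point $\eta\in\Jac\Gamma$ of order two. The fibre $Z\subset\Pic^4C$ is a translate of
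$\ker(\Jac C\to J)=\Jac\Gamma/\eta$. The theta divisor of $C$ restricts to a line bundle $M'$
on $Z$, whose pull-back to $\Jac\Gamma$ is twice the principal polarization
\cite[Section 12.3]{BL}. So $M'^3=24$ and $h^0(M')=4$.

The translates of the theta divisor by the $\alpha_b$, $b\in J$, restrict to sections of $M'$,
not all zero. Their span is stable under the sixteen translations by $H$, that is, under the
whole theta group of $M'$. So they span $\h^0(M')$.

After a choice of origin, $\h^0(M')$ is one of the two eigenspaces of $\eta$ on the second
order theta functions of $\Gamma$. These functions embed $\Jac\Gamma/\pm1$. The fixed points
of $\eta$ on this Kummer variety come from the $64$ solutions of $2x=\eta$, and $\eta$ acts by
$-1$ on their tangent spaces. The theta group exchanges the two eigenspaces, so each of them
has $32$ reduced base points on $\Jac\Gamma$. This gives sixteen points on $Z$. Away from them
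$p\circ\Phi|_Z$ is given by $|M'|$, so $M=M'$. Finally, the sixteen sheaves in the statement
are base points, since every twist of $\ob_C(\vartheta)$ by $\Pic^0J$ has a section.
\end{proof}

It follows that $(p,p\circ\Phi):X_0\dashrightarrow\pr^3\times\pr^3=S_0$ has degree $24-16=8$.
In particular $H\times H$ acts faithfully. It preserves $\sigma,f_1,f_2,e$, so it is the group
$G$. From $f_1^3f_2^3=24$ and the Fujiki relation we get $q(f_1,f_2)=1$, so $q(L)=2$.

A general member of the system $V\otimes V\subset\h^0(L)$ is irreducible. So $L$ becomes nef
and big on a birational IHS model of $X_0$ (Matsushita--Zhang; see
\cite[Proposition 8.1]{Ab}). Hence $h^0(L^k)=\chi(L^k)$ for $k>0$, and
$$\h^0(X_0,L)=V\otimes V.$$
The group $\hat H\times\hat H$ acts on $L$, the group $G$ acts on $L^2$, and $\Phi$ induces
the transposition $\tau$ on $\pr^{15}$.

For every $C\in|2\vartheta|$ the sheaf $\ob_C(\vartheta)$ is stable, because its restriction
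to a proper subcurve has Euler characteristic one. Also $\Pic^0J$ injects into $\Pic C$. So the
sheaves $\ob_C(\vartheta)\otimes\alpha_b$, $b\in H$, form sixteen disjoint sections of $p$.
Each is stabilized by the diagonal subgroup $H\subset G$. Let $P\cong\pr^3$ be one of them. It
is Lagrangian, so its conormal bundle is $T_P$.

\begin{lem}\label{lP}
We have $f_2|_P=\ob(-1)$. The derivative along $P$, which is a map
$V=\h^0(f_2)\to\h^0(T_P(-1))=U$, is proportional to one of the matrices $B$. Each $B$ arises
from exactly one section, which we denote by $P_B$.
\end{lem}
\begin{proof}
The universal sheaf on $P\times J$ is, up to a twist, the cokernel of
$\ob(-1)\boxtimes\ob(-\vartheta)\to\ob\boxtimes\ob(\vartheta)$. So the determinantal divisor
$\{\h^0(\mathcal E)\neq0\}$ has degree $-1$ on $P$. It is the sum of a member of $|f_2|$ and
an effective divisor missing the general fibre of $p$. Thus $f_2|_P=\ob(k)$ with $k\le-1$.
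By Lemma \ref{lfibre} the derivative $\h^0(f_2)\to\h^0(T_P(k))$ is nonzero, so $k=-1$. The
derivative is an eigenvector of the stabilizer $H$. The subgroup $0\times H$ permutes both the
sections and the eigenlines simply transitively.
\end{proof}

\begin{lem}\label{ljet}
Let $s\in\h^0(X_0,L^2)$ be a nonzero eigenvector of $0\times H$, with the character of one of
the skew forms $\omega$. Then $s$ vanishes along each $P_B$ to order exactly one. The
$G$-characters of the quadrics $Q_\omega$ do not occur in $\h^0(X_0,L^2)$.
\end{lem}
\begin{proof}
The group $0\times H$ acts freely on a general fibre $Z$, so every character occurs twice in
the $32$-dimensional space $\h^0(Z,M^2)$. Let $y$ be the vector formed by the four sections of
$M$. For a constant vector field $\xi$ on $Z$, the Wronskian $\omega(y,\partial_\xi y)$ is a
section of $M^2$ with the character of $\omega$. It vanishes at the base point $Z\cap P_B$,
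and its linear term there is $\omega(dy(\cdot),dy(\xi))$. The map $dy$ is injective by Lemma
\ref{lfibre}, and $\omega$ has rank two on every hyperplane of $U$. So these linear terms span
a plane. Hence the Wronskians fill the eigenspace, and each nonzero element of it has a simple
zero at $Z\cap P_B$. This proves the first assertion.

If $s$ has the $G$-character of $Q_\omega$, it is moreover invariant under the diagonal $H$.
The bundle $L|_{P_B}$ is trivial, so $H$ acts trivially on the generator of its square. The
derivative of $s$ along $P_B$ is then a nonzero $H$-invariant vector field on $\pr^3$, and there
is no such field.
\end{proof}

\section{The projective model}\label{smodel}
Let $(\cX,\cL)\to\Delta$ be a very general deformation of $(X_0,L)$ over a small disc with
coordinate $t$. Its Kodaira--Spencer class is a general element of $L^\perp\cap\h^{1,1}$. The
class $f_1-f_2$ lies in this space, is not orthogonal to $f_1$, and is nonzero on each $P_B$.
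Hence neither $f_1$ nor any $P_B$ deforms to first order along $\Delta$.

By a general $t$ we mean a small $t$ outside a countable set. Then $\Pic X_t=\Z L_t$ and $L_t$
is ample. The conclusions of Theorems \ref{tcounter}--\ref{tfix} will follow from constructible
conditions on $(X,L)$, and $\Delta$ can be chosen to escape any countable union of proper
subvarieties of the moduli space. So it is enough to prove them for general $t$.

The numbers $h^0(L_t^k)$ are constant for $k=1,2$, and the action of $\hat H\times\hat H$
extends to $\cL$. We choose an equivariant trivialization $\h^0(L_t)=V\otimes V$. It gives a
meromorphic map $\varphi:\cX\dashrightarrow\pr^{15}$. By Lemma \ref{ljet}, the quadrics
$Q_\omega$ vanish on its image.

\begin{lem}\label{lbubble}
Let $\cX'$ be the blow-up of $\cX$ along the $P_B$, with exceptional divisors $D_B$. Then
$\varphi$ is holomorphic near $D_B$ and maps it isomorphically onto $S_B$.
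\end{lem}
\begin{proof}
The normal bundle of $P_B$ in $\cX$ is a nonsplit extension of $\ob$ by $\Omega_{\pr^3}$. So it
is $\ob(-1)\otimes U^*$. Its nonzero vectors are the matrices $\mu\in\End U$ of rank one, and
we may normalize so that $dt=\tr\mu$. Write $z=\bar zB$. The linear part of $\bar z$ along
$P_B$ is an $H$-equivariant linear function of $\mu$. By Lemma \ref{lP} it is the identity on
traceless matrices, after rescaling. So it equals $\mu-a\tr\mu$ for some $a\in\C$.

The quadric $\tr\bigwedge^2\bar z$ is an $H$-invariant combination of minors, so it vanishes on
$\cX$. Its value on $\mu-a\tr\mu$ is $3a(2a-1)(\tr\mu)^2$. Thus $a=0$ or $a=\frac12$, and by
\eqref{eqr} it remains to exclude $a=0$.

Take a $G$-eigenbasis of the space of minors. Each element $m$ vanishes on $X_0$, so $m=tw$ with
$w$ a section of $\cL^2$. If $a=0$, then $m$ vanishes along $P_B$ to order at least three, and
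$w|_{X_0}$ to order at least two. Lemma \ref{ljet} gives $w|_{X_0}=0$. So $z$ has rank at most
one modulo $t^2$, and its columns define an extension of $p$ to the first order neighbourhood
of $X_0$, away from the base locus of $|f_2|$. This base locus has codimension at least two, so
the extension exists everywhere by Hartogs' theorem. Then $f_1$ deforms to first order, a
contradiction.
\end{proof}

Let $\cX''\to\cX'$ be the normalized graph of $\varphi$. It is an isomorphism near the $D_B$
and over the general fibres of $p$.

\begin{proof}[Proof of Theorem \ref{tmodel}]
The limit of the cycles $\varphi_*[X_t]$ is the image of the central fibre of $\cX''$. By Lemma
\ref{lbubble} it is at least
\begin{equation}\label{eqlim}
8S_0+\sum_BS_B.
\end{equation}
This cycle has degree $24\cdot20=480=L^6$. By Lemma \ref{lbase}, $|L_t|$ has no base points for
general $t$, and the limit is exactly \eqref{eqlim}. Since $S_B$ has multiplicity one,
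$\varphi|_{X_t}$ is birational onto its image.
\end{proof}

\begin{prop}\label{pinv}
For general $t$, the transposition $\tau$ preserves $\varphi(X_t)$. It induces an involution
$\iota$ of $X_t$ which acts on cohomology by \eqref{eqrefl}.
\end{prop}
\begin{proof}
For general $t$ choose an automorphism of $X_t$ inducing \eqref{eqrefl}. It acts on $\pr^{15}$
by an element of the normalizer of $G$, which is a finite group. So one element $\tau'$ occurs
for uncountably many $t$. It preserves the image of $\cX$ in $\pr^{15}\times\Delta$ and defines
a bimeromorphic map $\iota'$ of $\cX$ over $\Delta$. We have to show that $\tau'\in G\tau$.

The map $\tau'$ preserves \eqref{eqlim}. So it preserves $S_0$, and after multiplying it by an
element of $G$ we may assume that it preserves some $S_B$. Let $D_B^\circ\subset D_B$ be the
complement of the flag variety. Along $D_B^\circ$ the space $\cX'$ is smooth over $\Delta$ and
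$(\varphi,t)$ is an immersion. Its image is the only local branch of the image of $\cX$
containing $S_B$, because $S_B$ has multiplicity one in \eqref{eqlim}. Hence $\iota'$ is
holomorphic along $D_B^\circ$.

The space $D_B^\circ$ is an affine bundle over $P_B$, so it contains a $2$-cycle $\gamma$ with
$f_1\cdot\gamma=1$ and $f_2\cdot\gamma=-1$. Move $\gamma$ to a nearby fibre, where $\iota'$
exchanges the classes $f_1$ and $f_2$. We get $f_1\cdot\iota'(\gamma)=-1$. So $\tau'$ exchanges
the two projections of $S_B$ to $\pr^3$. It then exchanges those of $S_0\cap S_B$, and hence
those of $S_0$.

The map $\iota'$ changes the sign of the relative symplectic form. So it is a local isomorphism
wherever it is defined, and it restricts to an antisymplectic birational map $\iota'_0$ of $X_0$.
We have just seen that $\iota'_0$ exchanges $f_1$ and $f_2$. Thus $\iota'_0\Phi^{-1}$ fixes
$\sigma$, $f_1$ and $f_2$. It sends $e$ to $\pm e$, and $e$ is effective. So it acts trivially on
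$\h^2(X_0,\Z)$ and belongs to $G$. Since $\Phi$ induces $\tau$, this finishes the proof.
\end{proof}

\section{The fixed locus}\label{sfix}
In this section we prove the first part of Theorem \ref{tfix}. Let $X=X_t$ for general $t$, and
let $\Lambda=\Lambda_t$ be the fixed locus of $\iota$. It is preserved by the diagonal group $H$.
We do not yet know that it is connected.

\begin{lem}\label{llimit}
We have $\varphi(\Lambda)\subset T$ and $L^3\cdot\Lambda=96$. As $t\to0$, the cycle
$\varphi_*[\Lambda_t]$ tends to
$$2R_0+\sum_{B\text{ symmetric}}R_B.$$
\end{lem}
\begin{proof}
Let $\Lambda_0$ be the limit cycle of the $\Lambda_t$ in $\cX''$. Its image lies in the fixed
locus of $\tau$ on \eqref{eqlim}, which is $R_0\cup\bigcup R_B$ and contains no skew matrix. So
every component of $\Lambda$ is mapped to the symmetric matrices, hence to $T$. The lift of $\iota$
which is trivial on $L|_\Lambda$ has trace $10-6=4$ on $\h^0(L)$. Lemma \ref{llef} gives
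$L^3\cdot\Lambda=96$. It also shows that $f_1$ restricts to $L/2$ on $\Lambda$, so
$f_1^3\cdot\Lambda_0=12$.

Consider a component of $\Lambda_0$ on which $f_1^3$ is nonzero. It dominates $\pr^3$ under $p$.
Either it lies in some $D_B$ and maps isomorphically onto $R_B$, or it lies in the strict transform
of $X_0$ and maps onto $R_0$. In both cases the degree of the map is the value of $f_1^3$ on the
component. Thus $\varphi_*\Lambda_0$ contains twelve Veronese threefolds, counted with
multiplicity. Their total degree is $96$, so it contains nothing else.

Let $B$ be symmetric. The general point of $R_B$ lies in $D_B^\circ$. There $\iota$ is a
holomorphic involution of a space smooth over $\Delta$, as in the proof of Proposition \ref{pinv}.
Its fixed locus is then smooth over $\Delta$. So $R_B$ has multiplicity one, which leaves
multiplicity two for $R_0$.
\end{proof}

\begin{lem}\label{lcover}
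There are an \'etale $\mu_4$-cover $\Lambda'\to\Lambda$ and an equivariant morphism
$a:\Lambda'\to A$ which is the normalization of a reduced divisor $\Theta$ of class $2\theta$. The
bundle $a^*\cN$ is the pull-back of $L$. The group $H$ is transitive on the components of $\Lambda$.
\end{lem}
\begin{proof}
No odd Veronese threefold is a component of $\varphi(\Lambda)$. Otherwise it would have
multiplicity one by Lemma \ref{llimit}. As $\varphi$ is finite, a component of $\Lambda$ would then
be $\pr^3$ with $L=\ob(2)$. This contradicts $c_1^2-2c_2=-L^2$.

Choose a general line in each odd Veronese threefold $R\cong\pr^3$, and let $\ell$ be the sum of
these sixteen curves. They lie in the smooth locus of $T$, so the intersection of $\ell$ with a
Weil divisor is defined and is constant in families. By Proposition \ref{pT}, the line in $R$ has
intersection $-4$ with $R$ and misses the other odd threefolds. It has intersection $16$ with the
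sum of all $32$ threefolds, hence $20$ with the sum of the even ones. By symmetry $R_0\cdot\ell=20$.
Therefore
$$\varphi_*[\Lambda]\cdot\ell=2\cdot20-10\cdot4=0.$$
So the strict transform of $\varphi(\Lambda)$ in $\tilde A/\mu_4$ misses a line in each of the
sixteen exceptional divisors. The variety $\tilde A/\mu_4$ is smooth along these copies of $\pr^3$,
so the strict transform is disjoint from them.

On this strict transform $\rho^*\ob(1)$ is therefore ample, so $\rho$ is finite there. Since
$\Lambda$ is normal, $\varphi$ lifts to a finite morphism $\Lambda\to A/\mu_4$. The map
$A\to A/\mu_4$ is a $\mu_4$-torsor outside a finite set. By purity its pull-back extends to a
torsor $\Lambda'\to\Lambda$, and we get a finite map $a:\Lambda'\to A$. The divisor
$\Theta=a_*[\Lambda']$ avoids $A_i$, is invariant under $\mu_4\hat H$, and satisfies
$\Theta\cdot\cN^3=4\cdot96$.

As $U$ is irreducible, the class of an $\hat H$-invariant divisor is an integral multiple of
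$\theta$. Thus $\Theta\equiv2\theta$. An $i$-invariant effective divisor of class $\theta$ cannot
avoid $A_i$: the Lefschetz formula would give trace $-4$ on its one-dimensional space of sections.
Hence $\Theta$ is not a sum of two nonzero invariant effective divisors. So it is reduced, and its
components form one orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfix}(1)]
It remains to prove that $\Theta$ is normal, for then $\Theta\cong\Lambda'$. The canonical class of
$\Lambda'$ is $a^*\Theta$ minus the conductor. So the number $\kappa=K_\Lambda\cdot L^2$ is at most
$96$, with equality only if $\Theta$ is normal. The manifold $\Lambda'$ contains no rational curve,
so $K_\Lambda$ is nef and $\kappa\ge0$.

The group $\hat H\times\hat H$ acts on $\h^j(\Omega_X\otimes L)$ with the same central character as
on $V\otimes V$, and $V\otimes V$ is its only irreducible representation with this character. Thus
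$\h^j(\Omega_X\otimes L)=(V\otimes V)\otimes M_j$, and $\iota$ acts as the tensor product of $\tau$
and an involution of $M_j$. By Lemma \ref{llef} we have $\sum(-1)^j\dim M_j=-5$. The trace of an
involution has the parity of the dimension, and $\tr\tau=4$. Hence
$$\Lef(\Omega_X\otimes L)\equiv4\pmod 8.$$
Lemma \ref{llef} now gives $\kappa\equiv32\pmod{64}$.

Suppose that $\kappa=32$. The components of $\Lambda$ are isomorphic as polarized manifolds, so the
Khovanskii--Teissier inequality gives $0\le K_\Lambda^3\le32^3/96^2<4$. Then
$$\chi(\ob_\Lambda)=\frac{c_1c_2}{24}=-\frac{K_\Lambda^3+\kappa}{48}$$
is not an integer. So $\kappa=96$, and the assertion follows.
\end{proof}

\section{The case of odd codimension}\label{sodd}
We keep the notation of the previous section. Let $W=\bigwedge^2V\subset\h^0(X,L)$. These sections
vanish on $\Lambda$. As $\Lambda$ is Lagrangian, their differentials are sections of
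$N^*_{\Lambda/X}\otimes L=T_\Lambda\otimes L$.

\begin{lem}\label{lforms}
The pull-back of $T_\Lambda\otimes L$ to $\Theta$ is $\Omega^2_\Theta$. The differential identifies
$W$ with the space of restrictions of the constant $2$-forms of $A$.
\end{lem}
\begin{proof}
Let $B$ be symmetric. On $D_B\cong\pr^3\times\pr^3$ the elements of $W$ become the alternating
bilinear forms, and the fixed locus becomes the diagonal. A nonzero alternating form vanishes along
the diagonal to order exactly one. Both $\cX'$ and the fixed locus are smooth over $\Delta$ along
$D_B^\circ$. So the differential $W\to\h^0(T_\Lambda\otimes L)$ is injective for small $t$.

The pull-back of $T_\Lambda\otimes L$ is $T_\Theta\otimes\cN=\Omega^2_\Theta\otimes\alpha$, where
$\alpha=\cN(-\Theta)\in\Pic^0A$. By Kodaira--Akizuki--Nakano vanishing, as in the Lefschetz
hyperplane theorem, the restriction
$$\h^0(A,\Omega^2_A\otimes\alpha)\to\h^0(\Theta,\Omega^2_\Theta\otimes\alpha)$$
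is an isomorphism. The right side contains $W$. So $\alpha$ is trivial and both sides have dimension
six.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfix}(2)]
Constant forms generate $\Omega^2_\Theta$, so $W$ generates the ideal of $\Lambda$ in a neighbourhood
of $\Lambda$. Let $\tilde X$ be the blow-up of $X$ along $\Lambda$, with exceptional divisor
$E_\Lambda$. The base locus of $W\subset\h^0(\tilde X,L-E_\Lambda)$ is disjoint from $E_\Lambda$, so
$L-E_\Lambda$ is ample on it. The conormal sequence of $\Theta\subset A$ gives
$c(N_{\Lambda/X})=c(\Omega_\Lambda)=(1-L)^{-1}$ in rational cohomology. Therefore
$$(L-E_\Lambda)^6=L^6-\int_\Lambda(1+L)^6(1-L)=480-(20-15)\cdot96=0.$$
By Lemma \ref{lbase} the base locus is empty.

The Pfaffian of $z-\tau(z)$ is $H$-invariant and vanishes on $S_0$, so it is a combination of the
$Q_\omega$. Hence $W$ maps $\tilde X$ to the Pl\"ucker quadric in $\pr^5$. The map is onto, because
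$(L-E_\Lambda)^4\cdot L^2=480-(4-1)\cdot96>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcounter}]
Let $Y$ be the divisor of a general $s\in W$. It is ample and contains $\Lambda$. By Theorem
\ref{tfix}(2) and Bertini's theorem, it is smooth outside $\Lambda$. By Lemma \ref{lforms}, the
differential of $s$ at a point of $\Lambda$ is the restriction of a nondegenerate $2$-form on $\C^4$
to a tangent hyperplane of $\Theta$. This restriction is never zero, so $Y$ is smooth.

The Lagrangian threefold $\Lambda$ is invariant under the characteristic foliation of $Y$. If its
very general leaf were not Zariski dense in it, then $\Lambda$ would contain an invariant surface:
either the closure of a leaf, or the surface swept out by a one-parameter family of algebraic leaves.
This is excluded by Theorem \ref{todd}.
\end{proof}

\end{document}
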